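\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sch}[thm]{Scholium}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathscr{C}\!at}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Classifying spaces by coinduction and averaging]
{Equivariant classifying spaces by coinduction and averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a discrete group $G$ act on a discrete or compact Lie group $\Pi$.
We give a short proof of the theorem of Guillou, May, and Merling that the
functor category $\Cat(\tilde G,\Pi)$ models the classifying space for
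principal $(G,\Pi_G)$-bundles. The proof uses no equivariant bundle theory.
The statement needs a correction when $G$ is infinite and $\Pi$ is not
discrete: the model always classifies bundles up to concordance, and it
classifies them up to isomorphism whenever a universal bundle exists at all.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Throughout, $G$ is a discrete group that acts by automorphisms
$\sigma\mapsto g\cdot\sigma$ on a group $\Pi$, which is either discrete or
compact Lie. Put $\Gamma=\Pi\rtimes G$. A $\Gamma$-space amounts to a space
with a left $G$-action and a right $\Pi$-action such that
\[ g(z\sigma)=(gz)(g\cdot\sigma); \]
the element $(\sigma,g)$ then sends $z$ to $(gz)\sigma^{-1}$.

\begin{defn}
A \emph{principal $(G,\Pi_G)$-bundle}, or simply a \emph{bundle}, over a
$G$-space $X$ is a $\Gamma$-space $P$ with a $G$-map $P\to X$ that is a
numerable principal $\Pi$-bundle. \emph{Concordance} is the equivalence
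relation on bundles over $X$ generated by isomorphism and by relating the two
ends of any bundle over $X\times I$.
\end{defn}

Numerability refers only to the underlying $\Pi$-bundle, and it is automatic
over $G$-CW complexes. We assume no equivariant form of local triviality.

\begin{defn}\label{universal}
A bundle with base $B$ is \emph{universal} if, whenever $X$ has the homotopy
type of a $G$-CW complex, pullback gives a well-defined bijection from the set
$[X,B]^G$ of $G$-homotopy classes to the set of isomorphism classes of bundles
over $X$.
\end{defn}

For a space $Y$, the chaotic category $\tilde Y$ has object space $Y$ and
morphism space $Y\times Y$, with $(y',y)$ the only arrow from $y$ to $y'$.
View $\Pi$ as a category with one object, and let $G$ act on functor
categories by conjugation. The $G$-functor $\tilde\Pi\to\Pi$ given by
$(\tau,\sigma)\mapsto\tau\sigma^{-1}$ induces a map of realizations of nerves
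\[ q\colon E=|N\Cat(\tilde G,\tilde\Pi)|\longrightarrow
   |N\Cat(\tilde G,\Pi)|=B. \]

This construction extends Segal's \cite{Segal} and goes back to Murayama and
Shimakawa \cite{MS}. The main theorem of Guillou, May, and Merling
\cite[0.4]{GMM} asserts that $q$ is universal. They identify $B$ with $E/\Pi$
through a study of translation categories, produce fixed points in $E$ by a
calculation with crossed homomorphisms, and then invoke the recognition theorem
of Lashof and May \cite{La,LM}. That theorem supplies the whole passage from
fixed points to the classification of bundles. L\"uck and Uribe \cite{LU} make
the same passage by putting equivariant cell structures on total spaces, and
Sati and Schreiber \cite{SS} study the construction through smooth
$\infty$-stacks.

We shall classify bundles directly. Here is the result.

\begin{thm}\label{main}
Let $G$ be discrete and $\Pi$ be discrete or compact Lie. Then $q$ is a
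principal $(G,\Pi_G)$-bundle with the following properties.
\begin{enumerate}
\item[(i)] For a subgroup $\Lambda\subset\Gamma$, the space $E^\Lambda$ is
contractible if $\Lambda\cap\Pi=e$ and is empty otherwise.
\item[(ii)] If $X$ has the homotopy type of a $G$-CW complex, pullback of $q$
is a bijection from $[X,B]^G$ to the set of concordance classes of bundles
over $X$.
\item[(iii)] If $\Pi$ is discrete or $G$ is finite, then $q$ is universal.
\item[(iv)] In the remaining cases, $q$ is universal provided that some
universal bundle exists.
\end{enumerate}
\end{thm}

The proviso in (iv) is absent from \cite{GMM}, but it cannot be dropped. For
$G=\mathbb Z$ and $\Pi=S^1$ there is no universal bundle, and the statement in
\cite{GMM} is false as it stands; see Example~\ref{circle}. Parts (iii) and
(iv) prove that statement in every case in which it is true. Part (i), which is
the criterion verified in \cite{GMM}, and part (ii) hold without exception.

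The method is to forget $G$, do what is needed nonequivariantly, and then
restore $G$. For classifying maps we restore it by coinduction: a
nonequivariant trivialization of a bundle is the same thing as a $\Gamma$-map
from its total space to the object space of $\Cat(\tilde G,\tilde\Pi)$. For
homotopy invariance we restore it by averaging. Slices, equivariant obstruction
theory, and crossed homomorphisms play no part, and (i) is a by-product rather
than a step toward the classification.

After recalling the classical input in \S\ref{prelim}, we show that $q$ is a
bundle and prove (i) and (ii) in \S\ref{maps}. We prove (iii) and (iv) in
\S\ref{homotopy}. In \S\ref{fixed}, which is not needed for Theorem~\ref{main},
we recover the description of fixed points in \cite[0.5]{GMM} and
\cite[Theorem 10]{LM}. For $H\subset G$, let $\mathscr S_H$ be the set of
subgroups of $\Gamma$ that project isomorphically onto $H$, and put
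$C_\Lambda=\Pi\cap N_\Gamma\Lambda$.

\begin{thm}\label{fix}
Let $\Lambda$ run over representatives of the $\Pi$-conjugacy classes in
$\mathscr S_H$. As an abstract groupoid, $\Cat(\tilde G,\Pi)^H$ is equivalent to
$\coprod C_\Lambda$. The space $B^H$ is homotopy equivalent to
$\coprod BC_\Lambda$ if $H$ is finite, and is weakly equivalent to it for every
$H$ if $\Pi$ is discrete.
\end{thm}

\begin{rem}
The tools are old, and only their combination is offered as new. Building a
classifying map from a partition of unity is the method of Milnor
\cite{Milnor} and Segal \cite{Segal}, used equivariantly by tom Dieck
\cite{tD}. Coinduction is the standard adjunction, and May's mapping space
model \cite{May} is a relative of our use of it. Conjugating nearby actions by
a center of mass is due to Grove and Karcher \cite{GK}, and Grove \cite{Grove}
used centers of mass to prove equivariant local triviality of smooth bundles.
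Homotopy invariance itself is classical \cite{tD,La}, and concordance classes
are also used in \cite{SS}.
\end{rem}

\section{Preliminaries on bundles and chaotic categories}\label{prelim}

\subsection{The nonequivariant input}
Spaces are compactly generated and weak Hausdorff. We use the following
classical facts.

\begin{enumerate}
\item[(A)] Realization of simplicial spaces preserves colimits and finite
products. Hence a continuous natural transformation induces a homotopy,
naturally in the data \cite[\S11]{MayGeo}, \cite[\S2]{Segal}.
\item[(B)] For $E\Pi=|N\tilde\Pi|$, the map $E\Pi\to E\Pi/\Pi$ is a numerable
principal $\Pi$-bundle \cite{Steenrod}, \cite[\S8]{MayClass}.
\item[(C)] A numerable principal $\Pi$-bundle over $X\times I$ is isomorphic to
$Q\times I$, where $Q$ is its restriction to $X\times\{0\}$ \cite[\S7]{Dold}.
\item[(D)] CW complexes are paracompact \cite{Miy}.
\item[(E)] A compact Lie group embeds in some $O(N)$ \cite[III.4]{BtD}. If $M$
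is a compact smooth submanifold without boundary of a Euclidean space, there is
a $c>0$ such that each point at distance less than $c$ from $M$ has a unique
nearest point in $M$, which depends continuously on it \cite[\S2.3]{GP}.
\end{enumerate}

Recall also that a $\Pi$-map $\tau\colon W\to\Pi$ identifies a $\Pi$-space $W$
with $\tau^{-1}(e)\times\Pi$. Thus trivializations are just $\Pi$-maps to
$\Pi$. Finally, a map of principal $\Pi$-bundles over a fixed base is an
isomorphism.

\subsection{Chaotic categories}
The space of $n$-simplices of $N\tilde Y$ is $Y^{n+1}$. We write points of
$|N\tilde Y|$ as $[y_0,\dots,y_n;t_0,\dots,t_n]$, with barycentric coordinates
$t_i$. The face relations allow us to delete $y_i$ and $t_i$ when $t_i=0$.

\begin{lem}\label{unique}
If a topological group $K$ acts on $Y$ and $Z$, then any two $K$-maps
$f,f'\colon Z\to|N\tilde Y|$ are $K$-homotopic.
\end{lem}

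\begin{proof}
The unique arrows $y\to y'$ form a continuous equivariant natural
transformation between the two projections
$\tilde Y\times\tilde Y\to\tilde Y$. By (A), the two projections from
$|N\tilde Y|\times|N\tilde Y|$ are $K$-homotopic. Compose with $(f,f')$.
\end{proof}

\section{Classifying maps}\label{maps}

\subsection{The bundle $q$}
From now on, $Y$ is the $\Gamma$-space $\Map(G,\Pi)$, with
\[ (gy)(k)=g\cdot y(g^{-1}k)\quad\text{and}\quad (y\sigma)(k)=y(k)\sigma. \]
Functors into $\tilde\Pi$ are determined by arbitrary choices on objects, and
there is exactly one natural transformation between any two. Therefore
$\Cat(\tilde G,\tilde\Pi)=\tilde Y$ and $E=|N\tilde Y|$.

\begin{prop}\label{bundle}
The map $q$ identifies $N_n\Cat(\tilde G,\Pi)$ with $Y^{n+1}/\Pi$ and $B$ with
$E/\Pi$, and it is a principal $(G,\Pi_G)$-bundle.
\end{prop}

\begin{proof}
An $n$-simplex of $N\Cat(\tilde G,\Pi)$ is a functor
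$F\colon\tilde G\times[n]\to\Pi$. A point of $Y^{n+1}$ is a $\Pi$-valued
function $y$ on the objects of $\tilde G\times[n]$, and $q$ sends it to the
functor
\[ F(s\to s')=y(s')y(s)^{-1}. \]
Since $s_0=(e,0)$ is initial, the functions sent to a given $F$ are exactly
those of the form $y(s)=F(s_0\to s)\sigma$, where $\sigma=y(s_0)$ is arbitrary.
So $y\mapsto(F,y(s_0))$ is a $\Pi$-homeomorphism
$Y^{n+1}\cong N_n\Cat(\tilde G,\Pi)\times\Pi$. This proves the first claim, and
the second follows by (A).

Evaluation at $e\in G$ gives a $\Pi$-map $E\to E\Pi$. Composing with it carries
the local trivializations and partition of unity provided by (B) to local
trivializations and a partition of unity for $q$. Finally, $q$ is a $G$-map
because it is induced by a $G$-functor.
\end{proof}

\subsection{Coinduction}
The next lemma explains why the model works.

\begin{lem}\label{coind}
If $Z$ is a $\Gamma$-space and $\tau\colon Z\to\Pi$ is a $\Pi$-map, then
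\[ \hat\tau(z)(k)=k\cdot\tau(k^{-1}z) \]
defines a $\Gamma$-map $\hat\tau\colon Z\to Y$.
\end{lem}

\begin{proof}
Each coordinate of $\hat\tau$ is continuous, and
\begin{align*}
\hat\tau(z\sigma)(k)&=k\cdot\big(\tau(k^{-1}z)\,(k^{-1}\cdot\sigma)\big)
   =\hat\tau(z)(k)\,\sigma,\\
\hat\tau(gz)(k)&=k\cdot\tau(k^{-1}gz)=g\cdot\big(\hat\tau(z)(g^{-1}k)\big).
\qedhere
\end{align*}
\end{proof}

To apply it, we need nonequivariant trivializations over invariant open sets.

\begin{lem}\label{cover}
Let $P$ be a bundle over a $G$-CW complex $X$. Then $X$ is covered by
$G$-invariant open sets $U_0,U_1,\dots$ over which $P$ is trivial as a
$\Pi$-bundle.
\end{lem}

\begin{proof}
As $G$ is discrete, $X$ is an ordinary CW complex whose characteristic maps
$\chi\colon D^k\to X$ are permuted by $G$. We build $U_n$, and a section of $P$
over it, one skeleton at a time. Let $U_n\cap X^n$ be the union of the open
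$n$-cells, and choose any section over each of them. For a cell of dimension
$k>n$, put $V=\{v\in S^{k-1}\mid\chi(v)\in U_n\cap X^{k-1}\}$ and prescribe
\[ \chi^{-1}(U_n)=\{rv\mid 0<r\le1,\ v\in V\}. \]
In a trivialization of $\chi^*P$, the section already constructed is a map
$V\to\Pi$. Extend it to be constant along radii. The set $U_n$ is invariant.
It is open, and the section is continuous, since both can be tested on
characteristic maps.
\end{proof}

\begin{prop}\label{exist}
Every bundle $P$ over a $G$-CW complex $X$ admits a $\Gamma$-map $P\to E$.
\end{prop}

\begin{proof}
Lemmas \ref{cover} and \ref{coind} give $\Gamma$-maps
$y_n\colon P|U_n\to Y$. Applying (D) to the CW complex $X/G$, choose a locally
finite partition of unity on $X$ by $G$-invariant functions $\phi_n$ with
$\supp\phi_n\subset U_n$. Send a point $z$ over $x$ to
\[ [\,y_{n_0}(z),\dots,y_{n_k}(z);\ \phi_{n_0}(x),\dots,\phi_{n_k}(x)\,], \]
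where $n_0<\dots<n_k$ is any list of indices $n$ with $x\in U_n$ that includes
all those with $\phi_n(x)\neq0$. By the face relations, the choice of list does
not matter. The list of those $n$ with $x\in\supp\phi_n$ can be used throughout
a neighborhood of $x$, so the map is continuous. It is equivariant since the
$y_n$ are equivariant and the $\phi_n$ are invariant.
\end{proof}

\subsection{Classification up to concordance}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Homotopic maps pull back concordant bundles, so pullback is well defined.
Suppose first that $X$ is a $G$-CW complex. Given $P$, choose a $\Gamma$-map
$P\to E$. It covers a $G$-map $f_P\colon X\to B$, and it gives an isomorphism
$P\cong f_P^*q$. By Lemma~\ref{unique}, the class $[f_P]$ is independent of the
choice. In particular, $[f_P]=[f]$ when $P=f^*q$. Proposition~\ref{exist},
applied over $X\times I$, shows that $[f_P]$ depends only on the concordance
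class of $P$. Thus $P\mapsto[f_P]$ is inverse to pullback.

Both sides of the bijection are functors of $X$ that take the same value on
$G$-homotopic maps, and pullback is natural. The result therefore extends to
$G$-spaces of the homotopy type of a $G$-CW complex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\Lambda\cap\Pi\ne e$, then $E^\Lambda$ is empty because $\Pi$ acts freely.
If $\Lambda\cap\Pi=e$, then $\Gamma/\Lambda$ is a topological sum of free
$\Pi$-orbits, so it admits a $\Pi$-map to $\Pi$. Lemma~\ref{coind} gives a
$\Gamma$-map $\Gamma/\Lambda\to Y$, hence a point $y\in Y^\Lambda$. By
Lemma~\ref{unique}, the inclusion $E^\Lambda\to E$ is $\Lambda$-homotopic to the
constant map at the vertex $y$. Such a homotopy stays in $E^\Lambda$.
\end{proof}

\begin{rem}
For finite $G$, (A) gives $E=\Map(G,E\Pi)$. The formula of Lemma~\ref{coind}
then turns a nonequivariant bundle map $P\to E\Pi$ into a $\Gamma$-map
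$P\to E$. Lemma~\ref{cover} and the partition of unity are there only to handle
infinite $G$.
\end{rem}

\section{Homotopy invariance}\label{homotopy}

It remains to compare concordance with isomorphism.

\subsection{Means in the fibers}\label{means}
In this subsection $G$ is finite and $\Pi$ is compact Lie. By (E), we may
regard $\Gamma$ as a subgroup of $O(N)$. Euclidean distance between matrices
gives a metric $d$ on $\Pi$ that is invariant under left and right translations
and under $G$, which acts by conjugation. Take $c$ as in (E) for $M=\Pi$.

Consider a family of $n\geq 1$ elements $\sigma_j\in\Pi$ whose diameter is less
than $c$. Their average $a$ as matrices is at distance less than $c$ from
$\Pi$, and
\[ \textstyle\sum_j d(\sigma,\sigma_j)^2=n\,\|\sigma-a\|^2+\text{constant}. \]
So the left side is minimized by exactly one $\sigma\in\Pi$, which depends
continuously on the family. Call it the \emph{mean}. Being defined by the
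metric alone, the mean commutes with isometries and is unchanged by reindexing.
The mean of a constant family is its value.

Give each fiber of a bundle the metric for which the maps
$\sigma\mapsto u\sigma$ are isometries. The invariance of $d$ shows that this
is independent of the point $u$ of the fiber and that $\Gamma$ carries fibers
isometrically to fibers. Hence finite families of diameter less than $c$ in a
fiber have means, and these commute with $\Gamma$. They are continuous, as one
sees in a local trivialization of the underlying $\Pi$-bundle.

\subsection{Bundles over $X\times I$}

\begin{prop}\label{cylinder}
Let $\Pi$ be discrete or $G$ be finite, and let $X$ be any $G$-space. A bundle
$P$ over $X\times I$ is isomorphic to $Q\times I$, where $Q$ is its restriction
to $X\times\{0\}$.
\end{prop}

\begin{proof}
Use (C) to identify $P$ with $Q\times I$ as a $\Pi$-bundle. The action of $G$
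takes the form $g(u,t)=(g_tu,t)$, where the $g_t$ give a continuous family of
bundle structures on $Q\to X$. If $\Pi$ is discrete, then $t\mapsto g_tu$ is a
path in a discrete fiber. So $g_t=g_0$, and we are done.

Let $G$ be finite and $\Pi$ be compact Lie. For $u\in Q$ over $x$ and
$s,t\in I$, consider the family
\[ A_{s,t}(u)=(g_t^{-1}g_su)_{g\in G} \]
in the fiber over $x$. It is constant at $u$ if $s=t$. Up to the reindexing
$g\mapsto gh$ in the second formula,
\[ A_{s,t}(u\sigma)=A_{s,t}(u)\sigma\quad\text{and}\quad
   A_{s,t}(h_su)=h_tA_{s,t}(u), \]
since $g_t^{-1}g_sh_s=h_t(gh)_t^{-1}(gh)_s$. Therefore the diameter of
$A_{s,t}(u)$ is a continuous function $\delta(x,s,t)$ that is $G$-invariant in
$x$ and vanishes when $s=t$. Where $\delta<c$, the mean $m_{s,t}(u)$ of
$A_{s,t}(u)$ is defined and continuous in $(u,s,t)$, and
\begin{equation}\label{intertwine}
m_{t,t}(u)=u,\qquad m_{s,t}(u\sigma)=m_{s,t}(u)\sigma,\qquad
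m_{s,t}(h_su)=h_tm_{s,t}(u).
\end{equation}

We pass from $0$ to $t$ in small steps. The function
\[ \varepsilon(x)=\min_{s,t\in I}\ \max\{\,|s-t|,\ c-\delta(x,s,t)\,\} \]
is $G$-invariant, and it is continuous and positive by the compactness of
$I\times I$. If $|s-t|<\varepsilon(x)$, then
$c-\delta(x,s,t)\geq\varepsilon(x)>0$, so $m_{s,t}$ is defined over $x$. Put
$t_j=\min\{t,\,j\varepsilon(x)/2\}$ and
\[ \Phi(u,t)=\big(m_{t_{k-1},t_k}\circ\dots\circ m_{t_0,t_1}(u),\ t\big),
   \qquad k>2/\varepsilon(x). \]
This is independent of $k$, and one $k$ serves near any given $x$, so $\Phi$ is
continuous. Since $t_0=0$ and $t_k=t$, (\ref{intertwine}) shows that $\Phi$ is
a $\Gamma$-map over $X\times I$ from $Q\times I$, with the constant action
$g_0$, to $P$. It is therefore an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii) and (iv)]
By (ii), it suffices to show that the two ends of a bundle $P$ over $X\times I$
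are isomorphic when $X$ has the homotopy type of a $G$-CW complex. In case
(iii), this follows from Proposition~\ref{cylinder}. In case (iv), $P$ is a
pullback of some universal bundle. Its ends are then pullbacks of that bundle
along $G$-homotopic maps, so they are isomorphic by
Definition~\ref{universal}.
\end{proof}

\subsection{The role of finiteness}

\begin{exmp}\label{circle}
Let $G=\mathbb Z$ act trivially on $\Pi=S^1$, and let $X$ be a point. A bundle
over $X$ is a copy of $S^1$ on which $1\in\mathbb Z$ acts as multiplication by
some $z\in S^1$. Distinct values of $z$ give nonisomorphic bundles, but a path
in $S^1$ gives a concordance between any two of them. By the preceding proof,
there is no universal bundle. Concretely, $[X,B]^G$ has one element by
Theorem~\ref{main}(ii), while there are uncountably many isomorphism classes of
bundles over $X$.
\end{exmp}

\begin{sch}
Theorems 0.4, 3.10, and 3.11 of \cite{GMM} allow the groups of
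Example~\ref{circle}. The fixed point criterion is correctly verified there,
but the proof in \cite{La} that it implies universality assumes that $G$ is
compact Lie. Since our base is a point, restricting to equivariantly locally
trivial bundles does not help. This kind of failure of homotopy invariance is
what Condition (H) of L\"uck and Uribe \cite{LU} is designed to exclude.
\end{sch}

\section{The fixed point categories and spaces}\label{fixed}

We prove Theorem~\ref{fix}. The members of $\mathscr S_H$ are the graphs
$\{(\alpha(h),h)\mid h\in H\}$ of the crossed homomorphisms, that is, of the
functions $\alpha\colon H\to\Pi$ with
$\alpha(hk)=\alpha(h)(h\cdot\alpha(k))$. In this language, the set of
$\Pi$-conjugacy classes is $H^1(H;\Pi_H)$ and $C_\Lambda$ is $\Aut\alpha$,
which gives the other formulation in \cite[0.5]{GMM}.

Let $\Pi$ act freely on a $\Gamma$-space. An orbit $z\Pi$ is $H$-fixed if and
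only if $z$ is fixed by some $\Lambda(z)\in\mathscr S_H$. This subgroup is
unique, being the graph of the function determined by $hz=z\alpha(h)$, and
$\Lambda(z\sigma)=\sigma^{-1}\Lambda(z)\sigma$.

\subsection{The fixed point categories}
By Proposition~\ref{bundle}, $\Cat(\tilde G,\Pi)$ has objects $Y/\Pi$ and
morphisms $Y^2/\Pi$. So its $H$-fixed objects are the $y\Pi$ with $y$ in some
$Y^\Lambda$, $\Lambda\in\mathscr S_H$, and its $H$-fixed morphisms are the
$(y',y)\Pi$ with $y$ and $y'$ in the same $Y^\Lambda$. Each $Y^\Lambda$ is
nonempty, as we saw in proving Theorem~\ref{main}(i). Hence the isomorphism
classes of fixed objects correspond to the conjugacy classes in $\mathscr S_H$.
For $y\in Y^\Lambda$, the fixed automorphisms of $y\Pi$ are the
$(y\sigma,y)\Pi$ with $\sigma\in C_\Lambda$, and they compose by multiplication
in $C_\Lambda$. This proves the first claim of Theorem~\ref{fix}.

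\subsection{The fixed point spaces}
The same description of fixed orbits, applied to $E$, gives a continuous
bijection
\[ \kappa\colon\coprod E^\Lambda/C_\Lambda\longrightarrow B^H. \]
The quotient maps $E\to E/\Pi$ and $\Pi\to\Pi/C_\Lambda$ are numerable
principal bundles, hence so are $E\to E/C_\Lambda$ and its restriction
$E^\Lambda\to E^\Lambda/C_\Lambda$. A numerable principal bundle with
contractible total space is nonequivariantly universal \cite[\S7]{Dold}, so
$E^\Lambda/C_\Lambda\simeq BC_\Lambda$. It remains to study $\kappa^{-1}$. Note
that each $\alpha(h)$ is a continuous function of $z\in q^{-1}(B^H)$.

If $\Pi$ is discrete, a singular simplex of $B^H$ lifts to $E$, and
$\Lambda(z)$ is constant along the lift. Thus $\kappa$ induces a bijection on
singular simplices and is a weak equivalence.

If $H$ is finite, we claim that $\kappa$ is a homeomorphism. Given
$b_0\in B^H$, choose a section $z$ of $q$ near $b_0$ with $z(b_0)$ in one of
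the chosen $E^\Lambda$. It suffices to find a section with values in
$E^\Lambda$ on a neighborhood of $b_0$ in $B^H$. If $\Pi$ is discrete, $z$
itself will do, since $\Lambda(z(b))$ is locally constant. Otherwise, use the
means of \S\ref{means} for the group $\Pi\rtimes H$. Let $\lambda_h$ and
$\lambda'_h$ be the elements over $h$ in $\Lambda$ and $\Lambda(z(b))$. For $b$
near $b_0$, the elements $\lambda'_h\lambda_h^{-1}\in\Pi$ are near $e$, so they
have a mean $\sigma(b)$ that is continuous in $b$. For $k\in H$, the isometry
$\rho\mapsto\lambda'_k\rho\lambda_k^{-1}$ of $\Pi$ permutes these elements and
so fixes their mean. This says that
$\sigma(b)^{-1}\Lambda(z(b))\sigma(b)=\Lambda$, and $b\mapsto z(b)\sigma(b)$ is
the required section. The proof of Theorem~\ref{fix} is complete.

\begin{rem}
The qualifications in Theorem~\ref{fix} are needed. In Example~\ref{circle},
$B^G$ is path connected although $H^1(G;\Pi_G)$ is uncountable. If $G$ is a
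countably infinite sum of copies of $\Pi=\mathbb Z/2$, then
$\alpha\mapsto\alpha\Pi$ maps the Cantor set $\operatorname{Hom}(G,\Pi)$
continuously to $B^G$, with distinct points going to distinct path components.
These components are thus not open, so the weak equivalence cannot be improved
to a homotopy equivalence.
\end{rem}

\end{document}
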